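\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qp}{\mathsf{Q}^+}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Ru}{R^{\mathrm{univ}}}
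\newcommand{\Rn}{R^{\mathrm{norm}}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}

\title[Exactness of Schur--Weyl duality functors]
{Exactness of quantum affine Schur--Weyl duality functors of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite family of real simple modules over a quantum affine algebra
determines a quiver $\Gamma$ and a monoidal functor $\F$ defined on the
modules over the Khovanov-Lauda-Rouquier algebras of $\Gamma$. Kang,
Kashiwara and Kim proved that $\F$ is exact when $\Gamma$ is of type
$A,D,E$. We give a necessary and sufficient condition for exactness, valid for
every $\Gamma$. For fundamental modules in simply-laced untwisted types, the
condition reduces to an explicit finite system of linear inequalities. We
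obtain exact functors for all symmetric Cartan matrices, and describe their
kernels by Demazure crystals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U'_q(\g)$ be a quantum affine algebra and let $\{V_i\}_{i\in I}$ be a
finite family of real simple $U_q'(\g)$-modules, for instance good modules
with spectral parameters. Let $\Gamma$ be the quiver with $d_{ij}$ arrows
from $i$ to $j$, where $d_{ij}$ is the order of the pole of the normalized
$R$-matrix $\Rn_{V_i,V_j}(\zeta)$ at $\zeta=1$. Generalizing the duality of
\cite{CP}, Kang, Kashiwara and Kim \cite{KKK1,KKK2} constructed functors
\[
\F_\beta\colon M\longmapsto \Vh(\beta)\otimes_{R(\beta)}M
\]
from the modules over the Khovanov-Lauda-Rouquier algebras $R(\beta)$ of
$\Gamma$ to $U_q'(\g)$-modules. Their main theorem says that
$\F=\bigoplus_\beta\F_\beta$ is exact if $\Gamma$ is of type $A,D,E$. The
proof uses the finiteness of the global dimension of $R(\beta)$, which is not
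available for other quivers.

For Dynkin quivers, the theory has since been refined in
\cite{Fu,Nao,KKOP1}. For general $\Gamma$, Murata \cite{Mu} showed that $\F$
is exact on the modules of finite projective dimension, and in particular on
the subcategory attached to a Weyl group element. Cautis and Vasserot
\cite{CV} recently constructed exact duality functors of affine type with
values in Coulomb branch categories. They remark that a random datum of
affine type usually has an unbounded derived functor.

In this paper, we determine when $\F$ is exact. For
$\beta=\sum_i\beta_i\alpha_i$, set $V_\beta=\bigotimes_iV_i^{\otimes\beta_i}$.
Move $(V_i)_\zeta$ across $V_\beta$ by the operators
$(1-\zeta)^{d_{ij}}\Rn_{V_i,V_j}(\zeta)$. On a composition factor $X$ of
$V_\beta$ the resulting map vanishes at $\zeta=1$ to some order, which we
write as $\beta_i-\eps_i(X)$. We first prove, for arbitrary $\g$ and $\Gamma$,
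the following criterion (Theorem~\ref{thm:main}).
\begin{quote}
\emph{The functor $\F$ is exact if and only if, for every $\beta\ne0$ and every
composition factor $X$ of $V_\beta$, we have $\eps_i(X)>0$ for some $i$.}
\end{quote}
Unitarity of $R$-matrices gives $\sum_i\beta_i\eps_i(X)\ge(\beta,\beta)/2$.
The theorem of \cite{KKK1} follows at once, with no appeal to global dimension
(Corollary~\ref{cor:ADE}).

Next we make the criterion effective. For untwisted $\g$, we define an integer
matrix $\Phi$ indexed by the monomials of the $q$-characters of the $V_i$. We
show that $\F$ is exact if the system $\Phi\bx\le0$ has no non-zero dominant
solution $\bx\ge0$. The converse holds for fundamental modules in types
$A^{(1)},D^{(1)},E^{(1)}$, so that a single linear program then decides
exactness in all degrees (Theorem~\ref{thm:LP}). We do not know whether this
converse holds for other families. As applications, we construct exact
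functors for every symmetric generalized Cartan matrix, exact functors of wild
type from fundamental modules, and a non-exact functor from four fundamental
modules (\S\ref{subsec:ex}).

Finally, when $\Gamma$ is Dynkin or the above system has no such solution, we
prove that the simple modules not killed by $\F$ form a Demazure crystal
(Theorem~\ref{thm:kernel}).

\section{Khovanov-Lauda-Rouquier algebras}

\subsection{Definitions}
The base field $\kk$ is the algebraic closure of $\C(q)$. Let $\Gamma$ be a
quiver without loops, with a finite vertex set $I$ and $d_{ij}$ arrows from $i$
to $j$. Let $\g_\Gamma$ be the Kac-Moody algebra whose simple roots satisfy
$(\alpha_i,\alpha_j)=2\delta_{ij}-d_{ij}-d_{ji}$, and set
$\Qp=\sum_i\Z_{\ge0}\alpha_i$. We write $\gamma\le\beta$ if
$\beta-\gamma\in\Qp$. Set $Q_{ii}=0$ and
$Q_{ij}(u,v)=(v-u)^{d_{ij}}(u-v)^{d_{ji}}$ for $i\neq j$.

Let $\beta=\sum_i\beta_i\alpha_i\in\Qp$ have height $n$, and let $I^\beta$ be
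the set of $\nu\in I^n$ with $\sum_k\alpha_{\nu_k}=\beta$. The graded algebra
$R(\beta)$ of \cite{KL,Ro} is generated by the commutative algebra
$\PP_\beta=\bigoplus_{\nu\in I^\beta}\kk[x_1,\dots,x_n]e(\nu)$ and
$\tau_1,\dots,\tau_{n-1}$, subject to
\begin{align*}
&\tau_ae(\nu)=e(s_a\nu)\tau_a,\qquad \tau_a\tau_b=\tau_b\tau_a\quad(|a-b|>1),\\
&\tau_a^2e(\nu)=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})e(\nu),\\
&(\tau_ax_k-x_{s_a(k)}\tau_a)e(\nu)
=\delta_{\nu_a\nu_{a+1}}(\delta_{k,a+1}-\delta_{k,a})e(\nu),\\
&(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)\\
&\qquad=\delta_{\nu_a\nu_{a+2}}
\frac{Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})}
{x_a-x_{a+2}}e(\nu).
\end{align*}
Unless stated otherwise, $R(\beta)$-modules are graded and finite-dimensional.
We ignore grading shifts.

We use the following facts from \cite[\S2, \S3.2]{KL}. We have
$R(\beta)=\bigoplus_{w\in S_n}\tau_w\PP_\beta$, and $R(\beta)$ is free over
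its center $Z(\beta)=\PP_\beta^{S_n}$. The ideal $\m\subset Z(\beta)$ generated
by the elements of positive degree kills every simple module. The right
$R(\beta)\otimes R(\gamma)$-module $R(\beta+\gamma)e(\beta,\gamma)$, which
defines the convolution product $\circ$, is free.

Let $L(i)$ be the simple $R(\alpha_i)$-module. For a simple module $L$, let
$\eps_i(L)$ be the largest $a$ such that $e(\nu)L\neq0$ for some $\nu$
beginning with $a$ letters $i$. If $a=\eps_i(L)$, there is an exact sequence
\begin{equation}\label{eq:KL}
0\to K\to L(i)^{\circ a}\circ L'\to L\to0,
\end{equation}
where $L'$ is simple, $\eps_i(L')=0$, and every composition factor of $K$ has
$\eps_i<a$.

\begin{lemma}\label{lem:frob}
The algebra $\ol R(\beta)=R(\beta)/\m R(\beta)$ is a Frobenius algebra.
\end{lemma}

\begin{proof}
This is well known. The algebra $\ol\PP=\PP_\beta/\m\PP_\beta$ is a product of
complete intersections, so it has a Frobenius form $\lambda$. Let
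$t\colon\ol R(\beta)\to\ol\PP$ take the coefficient of $\tau_{w_0}$, where
$w_0$ is the longest element of $S_n$. Given $b=\sum_w\tau_wf_w\ne0$, choose
$v$ of maximal length with $f_v\neq0$. Then
$t\bigl(w_0(g)\tau_{w_0v^{-1}}b\bigr)=gf_v$ for all $g\in\ol\PP$. Hence
$\lambda\circ t$ vanishes on no non-zero left ideal.
\end{proof}

\subsection{Intertwiners}
Set $\varphi_ae(\nu)=(\tau_a(x_a-x_{a+1})+1)e(\nu)$ if $\nu_a=\nu_{a+1}$, and
$\varphi_ae(\nu)=\tau_ae(\nu)$ otherwise. Let $L(i)_N=\kk[z]/(z^N)$ and
$L(i)_\infty=\kk[z]$, with $x_1$ acting as $z$. For an $R(\beta)$-module $M$,
there is a $\kk[z]$-linear module homomorphism
\[
R_{i,N,M}\colon L(i)_N\circ M\to M\circ L(i)_N,\qquad
u\otimes v\mapsto\varphi_1\cdots\varphi_n(v\otimes u),
\]
which is functorial in $M$ (see \cite[\S1.2]{KKKO}).

\begin{lemma}\label{lem:div}
Let $L$ be a simple $R(\beta)$-module with $\eps_i(L)=0$. Then
$R_{i,N,L}=(-z)^{\beta_i}\psi_N$, where $\psi_N$ is a $\kk[z]$-linear module
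homomorphism with $\psi_N(u\otimes v)=\tau_1\cdots\tau_n(v\otimes u)$.
\end{lemma}

\begin{proof}
We may assume $N=\infty$. The element $\varphi_1\cdots\varphi_ne(\nu,i)$ is
the sum of
\[
\tau_1\cdots\tau_n\prod_{\nu_k=i}(x_k-x_{n+1})\,e(\nu,i)
\]
and of proper subwords of $\tau_1\cdots\tau_n$ multiplied on the right by
polynomials. A subword omitting $\tau_a$ can be written as $\tau''\tau'$, where
$\tau'\in R(\beta)$ and $\tau''$ does not involve $\tau_1$. Since
$\eps_i(L)=0$, it sends $L\otimes L(i)_\infty$ to vectors whose words do not
begin with $i$. The words of $R_{i,\infty,L}(u\otimes v)$ do begin with $i$,
so only the first term contributes. As $\m L=0$, the product in that term acts
as $(-z)^{\beta_i}$. Finally, $\psi_\infty$ is a homomorphism because $z$ acts
injectively on $L\circ L(i)_\infty$.
\end{proof}

\section{Quantum affine algebras and the duality functor}

\subsection{$R$-matrices}
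Let $\g$ be of arbitrary affine type and let $\CC$ be the category of
finite-dimensional integrable $U_q'(\g)$-modules. Its Grothendieck ring is a
commutative domain. We write $M_\zeta$ for the twist of $M$ by the spectral
parameter $\zeta$, and $\ord$ for the order of vanishing at $\zeta=1$.

We recall some facts from \cite[\S8]{Kas02} and \cite[\S2]{KKKO}. The universal
$R$-matrix $\Ru_{M,N}(\zeta)\colon M_\zeta\otimes N\to N\otimes M_\zeta$ has
formal Laurent series as coefficients. It is functorial, and compatible with
tensor products, in both $M$ and $N$. If $M$ and $N$ are simple, with dominant
extremal vectors $v_M$ and $v_N$, then
$\Ru_{M,N}=a_{M,N}(\zeta)\Rn_{M,N}$. Here $a_{M,N}$ is a scalar, and $\Rn_{M,N}$
is rational, sends $v_M\otimes v_N$ to $v_N\otimes v_M$ and satisfies
\begin{equation}\label{eq:unit}
\Rn_{N,M}(\zeta^{-1})\,\Rn_{M,N}(\zeta)=1.
\end{equation}
Whenever a non-zero scalar multiple of $\Ru_{M,N}$ is rational, we denote its
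leading coefficient at $\zeta=1$ by $\rr_{M,N}\colon M\otimes N\to N\otimes M$.
It is a homomorphism, defined up to $\kk^\times$. A simple module $V$ is
\emph{real} if $V\otimes V$ is simple. In that case $\Rn_{V,V}$ is regular at
$\zeta=1$ and its value there is the identity.

\begin{prop}[{\cite[\S3]{KKKO}}]\label{prop:KKKO}
Let $X\in\CC$ be simple.
\begin{enumerate}[{\rm(i)}]
\item If $g\colon M\to X\otimes N$ and $h\colon M'\otimes X\to N'$ are non-zero
morphisms in $\CC$, then $(h\otimes N)\circ(M'\otimes g)\neq0$.
\item Let $V$ be real. Then the modules $V^{\otimes a}$ are real. The head of
$V\otimes X$ is simple, is isomorphic to the image of $\rr_{V,X}$, and
determines $X$ for fixed $V$.
\end{enumerate}
The image of $\rr_{V,X}$ is likewise the simple head of $V\circ X$ for a real
simple module $V$ and a simple module $X$ over the algebras $R(\beta)$.
\end{prop}

For $r\colon V\otimes X\to X\otimes V$, let
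$r^{(a)}\colon V^{\otimes a}\otimes X\to X\otimes V^{\otimes a}$ be the
composite of $a$ copies of $r$. By (i), $r\ne0$ implies $r^{(a)}\ne0$.

\subsection{The functor $\F$}
Fix a finite family $\{V_i\}_{i\in I}$ of real simple modules. Define $\Gamma$
by $d_{ij}=-\ord\Rn_{V_i,V_j}$, and set
\[
\Vh(\beta)=\bigoplus_{\nu\in I^\beta}\kk[[x_1,\dots,x_n]]\otimes
(V_{\nu_1})_{1+x_1}\otimes\cdots\otimes(V_{\nu_n})_{1+x_n}.
\]

\begin{theorem}[\cite{KKK1,KKK2}]\label{thm:KKK}
The space $\Vh(\beta)$ is a $(U_q'(\g),R(\beta))$-bimodule on which
$\PP_\beta$ acts by multiplication. The element $e(\nu)\varphi_a$ acts as the
normalized $R$-matrix exchanging the factors $a$ and $a+1$, followed by
multiplication by $(x_a-x_{a+1})^{d_{\nu_a\nu_{a+1}}}$. For the functors
$\F_\beta=\Vh(\beta)\otimes_{R(\beta)}-$, the natural map
$\F(M)\otimes\F(N)\to\F(M\circ N)$ is an isomorphism.
\end{theorem}

This is stated in \cite{KKK1} for good modules. The proof only needs
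$\Rn_{V_i,V_i}(1)=1$, and the case of real simple modules is used in
\cite[\S4]{KKOP1}.

Set $\ol V(\beta)=\F(\ol R(\beta))=\Vh(\beta)/\Vh(\beta)\m$. Let $\CC_\beta$ be
the full subcategory of $\CC$ consisting of the subquotients of finite direct
sums of copies of $\ol V(\beta)$. It contains $\F(M)$ for every
$\ol R(\beta)$-module $M$. Its simple objects are the composition factors of
$V_\beta=\bigotimes_iV_i^{\otimes\beta_i}$, and we denote their set by
$\Irr(\beta)$. For $M\in\CC_\beta$, set
\[
\Theta_{i,M}(\zeta)=
\prod_{j\in I}\Bigl(\frac{(1-\zeta)^{d_{ij}}}{a_{V_i,V_j}(\zeta)}\Bigr)^{\beta_j}
\cdot\Ru_{V_i,M}(\zeta).
\]
This is functorial in $M$. Hence it induces $\Theta_{i,M'}$ on every
subquotient $M'$ of $M$.

\begin{lemma}\label{lem:theta}
For $M\in\CC_\beta$, the map $\Theta_{i,M}$ is rational and regular at
$\zeta=1$. For an $\ol R(\beta)$-module $M$, the map $\F(R_{i,N,M})$ is the
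reduction of $\Theta_{i,\F(M)}(1+z)$ modulo $z^N$.
\end{lemma}

\begin{proof}
Set $\zeta=1+z$. The map $\F(R_{i,N,M})$ is induced by the right action of
$\varphi_1\cdots\varphi_n$, which moves $(V_i)_\zeta$ across $\Vh(\beta)$. On
the summand $\nu$ it is the composite of the maps
\[
(x_k-z)^{d_{i\nu_k}}\,\Rn_{V_i,V_{\nu_k}}\bigl(\zeta/(1+x_k)\bigr)
\qquad(1\le k\le n).
\]
The $x_k$ are nilpotent on $\ol V(\beta)$, so there the composite is rational
and regular at $\zeta=1$. It equals $\Ru_{V_i,\ol V(\beta)}(\zeta)$ times
\[
\sum_{\nu\in I^\beta}e(\nu)\prod_{k=1}^n(x_k-z)^{d_{i\nu_k}}\,
a_{V_i,V_{\nu_k}}\bigl(\zeta/(1+x_k)\bigr)^{-1}.
\]
This factor is $S_n$-invariant, so modulo $\m$ it equals its value at $x=0$.
Thus the composite is $\Theta_{i,\ol V(\beta)}$. Both assertions follow by
functoriality.
\end{proof}

\begin{definition}
For $X\in\Irr(\beta)$, we set $\eps_i(X)=\beta_i-\ord\Theta_{i,X}\in\Z$.
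\end{definition}

This integer may be negative. It depends also on $\beta$, which will always be
clear from the context.

\subsection{Exactness}
Set $T_k(M)=\Tor^{R(\beta)}_k(\Vh(\beta),M)$. We call $M$ \emph{acyclic} if
$T_k(M)=0$ for all $k>0$. The principle in (iii) below, that boundedness
implies exactness, goes back to \cite{KKK1} and is also used in \cite{Mu,CV}.

\begin{lemma}\label{lem:tor}\hfill
\begin{enumerate}[{\rm(i)}]
\item For ideals $\mathfrak a\subset Z(\beta)$ and $\mathfrak b\subset Z(\gamma)$,
the module
$(R(\beta)/\mathfrak aR(\beta))\circ(R(\gamma)/\mathfrak bR(\gamma))$ is acyclic.
\item If $L$ is simple and $P_\bullet$ is a resolution of $L$ by free
$\ol R(\beta)$-modules of finite rank, then
\[
T_k(L)=H_k(\F(P_\bullet))=\Tor_k^{\ol R(\beta)}(\ol V(\beta),L)\in\CC_\beta.
\]
\item The functor $\F_\beta$ is exact if and only if there is $k>0$ such that
$T_k$ vanishes on all simple $R(\beta)$-modules. In that case all
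$R(\beta)$-modules are acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G_\bullet$ be a free resolution of
$Z(\beta)/\mathfrak a\otimes Z(\gamma)/\mathfrak b$ over
$Z=Z(\beta)\otimes Z(\gamma)$. Then
$R(\beta+\gamma)e(\beta,\gamma)\otimes_ZG_\bullet$ is a projective resolution of
the module in question. The assertion follows because
$\Vh(\beta+\gamma)e(\beta,\gamma)$ is flat over $Z$.

(ii) By (i) with $\gamma=0$, the modules $P_k$ are acyclic.

(iii) If $\F_\beta$ is exact, then $T_1(L)=0$ by (ii). Conversely, if $T_k$
vanishes on all simple modules, then $\ol V(\beta)$ has finite projective
dimension over $\ol R(\beta)$. By Lemma~\ref{lem:frob} it is projective. Hence
all simple modules, and therefore all modules, are acyclic.
\end{proof}

The next two propositions give the two directions of the criterion.

\begin{prop}\label{prop:key}
Let $i\in I$, and assume that $\beta_i=0$ or that $\F_{\beta-\alpha_i}$ is
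exact. Let $L$ be a simple $R(\beta)$-module and let $k\ge\eps_i(L)$. Then
every composition factor $X$ of $T_k(L)$ satisfies $\eps_i(X)\le0$.
\end{prop}

\begin{proof}
We use induction on $a=\eps_i(L)$.

Let $a=0$. Set $N=\beta_i$ and take $P_\bullet$ as in
Lemma~\ref{lem:tor}\,(ii). By Lemma~\ref{lem:tor}\,(i),
\[
R_{i,N,P_\bullet}\colon L(i)_N\circ P_\bullet\longrightarrow P_\bullet\circ L(i)_N
\]
is a chain map between acyclic resolutions. It lifts $R_{i,N,L}$, which is zero
by Lemma~\ref{lem:div}. Hence $\F(R_{i,N,P_\bullet})$ induces zero on homology.
By Lemma~\ref{lem:theta} and the functoriality of $\Theta$, the map induced on
$H_k$ is $\Theta_{i,T_k(L)}(1+z)$ modulo $z^{\beta_i}$. Therefore
$\ord\Theta_{i,X}\ge\beta_i$.

Let $a>0$. For any simple $R(\beta-\alpha_i)$-module $M$, with a resolution
$P_\bullet$ as above, we have
$T_l(L(i)\circ M)=H_l(V_i\otimes\F(P_\bullet))=0$ for $l>0$. The middle term of
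\eqref{eq:KL} is filtered by such modules $L(i)\circ M$, so it is acyclic.
Hence $T_k(L)$ embeds in $T_{k-1}(K)$. Every composition factor of $K$ has
$\eps_i\le a-1\le k-1$, and the induction hypothesis applies to it.
\end{proof}

For Dynkin quivers, arguments like the following one appear in \cite[\S4]{KP}
and \cite[\S4]{KKOP1}.

\begin{prop}\label{prop:simple}
Assume that $\F_\gamma$ is exact for all $\gamma\le\beta$. Let $L$ be a simple
$R(\beta)$-module with $X=\F(L)\ne0$. Then $X$ is simple, it determines $L$
among the simple $R(\beta)$-modules, and
\[
\eps_i(L)=\max(0,\eps_i(X))\quad\text{for all $i\in I$.}
\]
\end{prop}

\begin{proof}
We use induction on $\beta$, the case $\beta=0$ being trivial. If
$\eps_i(L)=0$, then $\eps_i(X)\le0$ by Proposition~\ref{prop:key} with $k=0$.

Suppose that $a=\eps_i(L)>0$; this holds for at least one $i$. Take $L'$ as in
\eqref{eq:KL}, and $\psi_1\colon L(i)\circ L'\to L'\circ L(i)$ as in
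Lemma~\ref{lem:div}. The composite of $a$ copies of $\psi_1$ sends $u\otimes v$
to $\tau_w(v\otimes u)\neq0$, where $w$ is the longest shuffle. So it is
$\rr_{L(i)^{\circ a},L'}$, and its image is $L$. Set $X'=\F(L')$ and
$r=\F(\psi_1)$. By exactness, $X$ is the image of
\[
r^{(a)}\colon V_i^{\otimes a}\otimes X'\to X'\otimes V_i^{\otimes a}.
\]
Hence $r\neq0$, and $X'$ is simple by induction.

By Lemmas~\ref{lem:div} and~\ref{lem:theta}, the map $\Theta_{i,X'}$ has order
$\beta_i-a$ and leading coefficient $\pm r$. Thus
$r^{(a)}=\rr_{V_i^{\otimes a},X'}$, and $X$ is the simple head of
$V_i^{\otimes a}\otimes X'$. Since $\Rn_{V_i,V_i}(1)=1$, the map
$\Theta_{i,V_i^{\otimes a}\otimes X'}$ also has order $\beta_i-a$, with leading
coefficient $\pm V_i^{\otimes a}\otimes r$. This coefficient induces a non-zero
map for the quotient $X$, because
\[
(r^{(a)}\otimes V_i)\circ(V_i^{\otimes a}\otimes r)=r^{(a+1)}\neq0.
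\]
Hence $\eps_i(X)=a$. Finally, $X$ determines $a$, then $X'$ by
Proposition~\ref{prop:KKKO}, then $L'$ by induction, and so $L$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ and $\Gamma$ be arbitrary. For $\beta\in\Qp$, the following conditions
are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The functor $\F_\gamma$ is exact for all $\gamma\le\beta$.
\item For all non-zero $\gamma\le\beta$ and all $X\in\Irr(\gamma)$, there is
$i\in I$ with $\eps_i(X)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Every $X\in\Irr(\gamma)$ is a composition factor of
$\F(\ol R(\gamma))$, hence of $\F(L)$ for a simple module $L$. Choose $i$ with
$\eps_i(L)>0$. By Proposition~\ref{prop:simple}, $X=\F(L)$ and $\eps_i(X)>0$.

Assume (b). By induction we may suppose that $\beta\ne0$ and that $\F_\gamma$
is exact for all $\gamma<\beta$. Let $n$ be the height of $\beta$ and let $L$
be a simple $R(\beta)$-module. Then $n\ge\eps_i(L)$ for every $i$. By
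Proposition~\ref{prop:key}, a composition factor $X$ of $T_n(L)$ would have
$\eps_i(X)\le0$ for every $i$, which (b) excludes. Hence $T_n(L)=0$, and
$\F_\beta$ is exact by Lemma~\ref{lem:tor}\,(iii).
\end{proof}

\begin{corollary}\label{cor:ADE}
For $X\in\Irr(\beta)$ we have $\sum_i\beta_i\eps_i(X)\ge(\beta,\beta)/2$. In
particular, $\F$ is exact if $\Gamma$ is of type $A,D,E$.
\end{corollary}

\begin{proof}
Set $D=\sum_{i,j}d_{ij}\beta_i\beta_j$. Let $\Theta(\zeta)$ be $(1-\zeta)^D$
times the composite of normalized $R$-matrices
$(V_\beta)_\zeta\otimes V_\beta\to V_\beta\otimes(V_\beta)_\zeta$. It is a
scalar multiple of $\Ru$, so it passes to subquotients in each variable. On
$V_\beta\otimes X$ it is a composite of $\beta_i$ copies of $\Theta_{i,X}$ for
each $i$. Hence its order on $X\otimes X$ is at least
$\sum_i\beta_i(\beta_i-\eps_i(X))$. By \eqref{eq:unit},
$\Theta(\zeta^{-1})\Theta(\zeta)=(1-\zeta)^D(1-\zeta^{-1})^D$, so this order is
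at most $D$. It remains to note that $\sum_i\beta_i^2-D=(\beta,\beta)/2$.
\end{proof}

\section{$q$-characters and a finite criterion}

\subsection{The matrix $\Phi$}
In this section $\g$ is untwisted, and we follow the conventions of
\cite{FR,FM}. In particular we use the coproduct with
$\Delta(e_j)=e_j\otimes1+K_j\otimes e_j$. It is conjugate to that of
\cite{Kas02,KKKO} by an operator acting by scalars on products of weight
spaces, so the choice does not affect exactness.

The $q$-character $\chi_q$ is a ring homomorphism from the Grothendieck ring of
$\CC$ to $\Z[Y_{j,b}^{\pm1}]$, where $j$ is a node of the finite Dynkin diagram
and $b\in\kk^\times$. Let $u_{j,b}(m)$ be the exponent of $Y_{j,b}$ in a Laurent
monomial $m$. We call $m$ \emph{dominant} if all $u_{j,b}(m)\ge0$. The simple
modules $L(m)$ are indexed by the dominant monomials. Every monomial of
$\chi_q(L(m))$ is the product of $m$ and a monomial in the elements
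$A_{j,b}^{-1}$ \cite[Theorem 4.1]{FM}. We pair the monomials in the
$A_{j,b}^{-1}$ with all Laurent monomials by
\[
\langle A_{j,b}^{-1},m\rangle=u_{j,bq_j}(m)-u_{j,bq_j^{-1}}(m),
\qquad\langle\xi\xi',m\rangle=\langle\xi,m\rangle+\langle\xi',m\rangle .
\]

Write $V_i=L(m_i)$. Let $\MM_i$ be the set of monomials of $\chi_q(V_i)$, and
let $\MM=\bigsqcup_i\MM_i$.

\begin{definition}
For $p\in\MM_i$ and $p'\in\MM_j$, we set
\[
\Phi_{p,p'}=\delta_{ij}-d_{ij}+\langle p/m_i,\,p'\rangle-\langle p'/m_j,\,m_i\rangle .
\]
\end{definition}

To $\bx=(\bx_p)\in\Z_{\ge0}^\MM$ we attach
\[
\beta_i=\sum_{p\in\MM_i}\bx_p,\qquad c(\bx)=\prod_pp^{\bx_p},\qquad
\xi=c(\bx)\prod_im_i^{-\beta_i}.
\]
Then, for $p\in\MM_i$,
\begin{equation}\label{eq:Phi}
(\Phi\bx)_p=\beta_i-\sum_jd_{ij}\beta_j+\langle p/m_i,\,c(\bx)\rangle-\langle\xi,m_i\rangle .
\end{equation}
We call $\bx$ \emph{dominant} if $c(\bx)$ is dominant. Every $X\in\Irr(\beta)$
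is of the form $L(c(\bx))$ with $\bx$ dominant of weight $\beta$.

Let $X=L(c)$. For a linear map $f\colon M\otimes X\to X\otimes M$, define
$f^\tp\in\End(M)$ by requiring that $v_X\otimes f^\tp(y)$ be the component of
$f(y\otimes v_X)$ in $v_X\otimes M$, with respect to the weight decomposition
of $X$. The universal $R$-matrix has a triangular factorization \cite{Da}, of
which only the Cartan part contributes to $(\Ru_{M,X})^\tp$. This gives the
following fact (see \cite[\S4.3]{FR} and \cite[\S2]{FM}). \emph{The eigenvalues
of $(\Ru_{M,X})^\tp$ are the series $a(p,c)$, where $p$ runs over the monomials
of $\chi_q(M)$.} Here $a(\cdot,\cdot)$ is bimultiplicative and, up to non-zero
constants,
\[
a(A_{j,b}^{-1},Y_{l,b'})=
\Bigl(\frac{b'-q_j^{-1}b\zeta}{b'-q_jb\zeta}\Bigr)^{\delta_{jl}},\qquad
a(Y_{l,b'},A_{j,b}^{-1})=
\Bigl(\frac{b-q_j^{-1}b'\zeta}{b-q_jb'\zeta}\Bigr)^{\delta_{jl}}.
\]
In particular $a_{L(m),L(m')}=a(m,m')$, and
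\begin{equation}\label{eq:ord}
\ord a(\xi,m)=-\langle\xi,m\rangle,\qquad\ord a(m,\xi)=\langle\xi,m\rangle .
\end{equation}

Let $M$ be a tensor product of simple modules. We say that $M$ is \emph{sharp
for $X$} if $\rr_{M,X}^\tp$ is not nilpotent. Equivalently, if $f$ is a non-zero
rational multiple of $\Ru_{M,X}$, some eigenvalue of $f^\tp$ has order exactly
$\ord f$. All eigenvalues have order at least $\ord f$.

\begin{prop}\label{prop:bound}
Let $X=L(c(\bx))\in\Irr(\beta)$, with $\bx$ of weight $\beta$. Then
\[
\eps_i(X)\ge\max_{p\in\MM_i}(\Phi\bx)_p,
\]
with equality if $V_i$ is sharp for $X$.
\end{prop}

\begin{proof}
The eigenvalues of $\Theta_{i,X}^\tp$ are
\[
(1-\zeta)^{\sum_jd_{ij}\beta_j}\,a(p/m_i,c(\bx))\,a(m_i,\xi)\qquad(p\in\MM_i).
\]
By \eqref{eq:Phi} and \eqref{eq:ord}, their orders are $\beta_i-(\Phi\bx)_p$.
\end{proof}

\subsection{Kirillov-Reshetikhin modules}
Let $\g$ be of type $A^{(1)}$, $D^{(1)}$ or $E^{(1)}$, and set
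$W^j_k(b)=L(Y_{j,b}Y_{j,bq^{-2}}\cdots Y_{j,bq^{2-2k}})$. The modules $W^j_1(b)$
are the fundamental modules. We use three known facts.
\begin{enumerate}[{\rm(K1)}]
\item Every monomial of $\chi_q(W^j_k(b))$ other than the highest one is the
highest one times $A_{j,bq}^{-1}$ times a monomial in the $A^{-1}_{l,bq^s}$,
$s\in\Z$ \cite{Nak2}. By considering the largest $s$, we see that it contains a
negative power of some $Y_{l,bq^s}$ with $s\ge2$.
\item The module $W^j_k(b)\otimes W^j_k(bq^2)$ has length two, with
composition factors
\[
W^j_{k+1}(bq^2)\otimes W^j_{k-1}(b)\quad\text{and}\quad
\bigotimes_{l\text{ adjacent to }j}W^l_k(bq)
\]
\cite{Nak2}. Each tensor factor displayed here has a simple tensor product with
$W^j_k(bq^2)$ \cite[\S4]{KKOP2}.
\item If a dominant monomial $c$ occurs in the $q$-character of a tensor product
of fundamental modules, then $L(c)$ is a composition factor of that product.
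Indeed, by \cite[\S14.3]{Nak1}, $c$ labels a non-empty stratum of an affine
graded quiver variety. The multiplicity of $L(c)$ is the dimension of the
costalk at the origin of the intersection complex of this stratum, and it is
non-zero because the closure of the stratum is a cone.
\end{enumerate}

The next proposition is closely related to Cao's tropical formula for the
$\Lambda$-invariant of a reachable module \cite{Cao}. We give a direct proof of
the form we need.

\begin{prop}\label{prop:sharp}
Every $W=W^j_k(b)$ is sharp for every simple module $X=L(c)$.
\end{prop}

\begin{proof}
We fix $X$. A tensor product of simple modules is sharp if and only if all its
factors are. Indeed, the orders of the $R$-matrices add by
Proposition~\ref{prop:KKKO}\,(i), and the minimal orders of the eigenvalues add
because $\chi_q$ is multiplicative.

Suppose first that $c$ contains no $Y_{l,bq^s}$ with $s\ge2$. The subspace
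$W\otimes v_X$ generates $W\otimes X$, so its image under $\rr_{W,X}$ is
non-zero. By the coproduct formulas of \cite{Da}, this subspace is stable under
the Drinfeld generators $x^+_{l,r}$ and $h_{l,r}$, and its $\ell$-weights are
the $pc$ with $p$ a monomial of $\chi_q(W)$. Its image therefore contains a
highest $\ell$-weight vector, whose $\ell$-weight $pc$ must be dominant. By
(K1), $p$ is the highest monomial. Thus $\rr_{W,X}(v_W\otimes v_X)\neq0$, and
$W$ is sharp.

We now use descending induction on $b$ in its $q^\Z$-coset and, for fixed $b$,
induction on $k$. The case $k=0$ is trivial. Set $W'=W^j_k(bq^2)$ and
$M=W\otimes W'$. By (K2), there is an exact sequence $0\to A\to M\to B\to0$ in
which $A$ and $B$ are sharp by induction, and $\rr_{W',A}$ and $\rr_{W',B}$ are
isomorphisms. If $\rr_{M,X}$ induces a non-zero map for $A$ or for $B$, that map
is $\rr_{A,X}$ or $\rr_{B,X}$. Then $M$ is sharp, and so is $W$.

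Otherwise, $\rr_{M,X}$ factors through a non-zero morphism
$f\colon B\otimes X\to X\otimes A$. We derive a contradiction. Let $\rho(\zeta)$
be a rational multiple of $\Ru_{W',M}$ of order $0$, so that
$\rho(1)=\rr_{W',W}\otimes W'$. Let $s_A$ and $s_B$ be the orders of the maps it
induces for $A$ and $B$. Consider the identity
\[
(f\otimes W')\circ\Ru_{W',B\otimes X}=\Ru_{W',X\otimes A}\circ(W'\otimes f).
\]
After a common rescaling, the two sides have orders at least $s_B$ and $s_A$.
The corresponding coefficients are
\begin{gather*}
(f\otimes W')(B\otimes\rr_{W',X})(\rr_{W',B}\otimes X),\\
(X\otimes\rr_{W',A})(\rr_{W',X}\otimes A)(W'\otimes f).
\end{gather*}
Both are non-zero by Proposition~\ref{prop:KKKO}\,(i). Hence $s_A=s_B$.

If $s_A=s_B=0$, then $\rho(1)$ is invertible. So $\rr_{W',W}$ is invertible, and
$W'\otimes W$ is simple by Proposition~\ref{prop:KKKO}\,(ii), since $W'$ is
real. This contradicts (K2). If $s_A=s_B>0$, then $\rho(1)$ kills $W'\otimes A$
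and has image in $A\otimes W'$. Hence
\[
0=(\rho(1)\otimes W')\circ(W'\otimes\rho(1))=\rr_{W',W}^{(2)}\otimes W',
\]
which contradicts Proposition~\ref{prop:KKKO}\,(i).
\end{proof}

\begin{theorem}\label{thm:LP}
Let $\g$ be of any untwisted type, and consider the condition
\begin{equation}\label{eq:LP}
\text{there is no non-zero dominant $\bx\in\Z_{\ge0}^\MM$ with $\Phi\bx\le0$.}
\end{equation}
\begin{enumerate}[{\rm(i)}]
\item If \eqref{eq:LP} holds, then $\F$ is exact.
\item If $\g$ is of type $A^{(1)}$, $D^{(1)}$ or $E^{(1)}$ and the $V_i$ are
fundamental modules, then $\F$ is exact if and only if \eqref{eq:LP} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:bound}.
For (ii), let $\bx\ne0$ be dominant of weight $\beta$, with $\Phi\bx\le0$. By
(K3), $X=L(c(\bx))$ belongs to $\Irr(\beta)$. By
Propositions~\ref{prop:bound} and~\ref{prop:sharp}, $\eps_i(X)\le0$ for all $i$.
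Hence $\F$ is not exact, by Theorem~\ref{thm:main}.
\end{proof}

Dominance and $\Phi\bx\le0$ are finitely many homogeneous linear inequalities
with integer coefficients. We may therefore allow real $\bx$ in \eqref{eq:LP},
and the condition is decided by linear programming.

\subsection{Examples}\label{subsec:ex}
Let $\g=\widehat{\mathfrak{sl}}_N$. By \cite{DO}, the normalized $R$-matrix of
the pair $\bigl(L(Y_{k,b}),L(Y_{k',b'})\bigr)$ has a pole at $\zeta=1$ exactly
when
\[
b'/b=q^{|k-k'|+2t}\quad\text{with}\quad1\le t\le\min(k,k',N-k,N-k'),
\]
and this pole is simple. For simple tensor products of fundamental modules,
the orders of the poles add, by Proposition~\ref{prop:KKKO}\,(i) and its mirror
image.

\begin{example}\label{ex:all}
\emph{Every symmetric generalized Cartan matrix occurs for an exact $\F$.}
Choose a quiver $(d_{il})$ without oriented cycles which has the given Cartan
matrix. Let $N=2$ and take $b_l\in\kk^\times$ $(l\in I)$ in distinct
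$q^\Z$-cosets. Set
\[
m_i=Y_{1,b_iq^2}\prod_lY_{1,b_l}^{d_{il}}.
\]
Each $V_i=L(m_i)$ is a real simple tensor product of fundamental modules, and
$\Gamma$ is the chosen quiver.

Let $\bx\neq0$ be dominant. Since $\chi_q(L(Y_{1,b}))=Y_{1,b}+Y_{1,bq^2}^{-1}$,
we have $\xi=\prod_lA_{1,b_lq}^{-v_l}$ with $y_l:=\beta_l-v_l\ge0$ and
$v_l\le\sum_id_{il}\beta_i$. Thus $y_l>0$ if $l$ is a source of the support of
$\beta$. As $\langle A_{1,b_lq}^{-1},m_i\rangle=\delta_{il}-d_{il}$, formula
\eqref{eq:Phi} gives
\[
(\Phi\bx)_{m_i}=y_i-\sum_ld_{il}y_l .
\]
This is positive if $i$ is a sink of the support of $y$. Hence \eqref{eq:LP}
holds.
\end{example}

\begin{example}\label{ex:star}
\emph{Exact functors of affine and wild type from fundamental modules.} Let
$m_0=Y_{1,q^2}$ and $m_k=Y_{k,q^{1-k}}$ for $1\le k<N$. Then $\Gamma$ is the
star with arrows $k\to0$. It is of type $D_4^{(1)}$ for $N=5$ and wild for
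$N\ge6$.

The monomials of $\chi_q(L(Y_{k,q^s}))$ are
$Y_{k,q^s}\prod_{(a,b)\in\lambda}A^{-1}_{k-a+b,\,q^{s+1+a+b}}$, where $\lambda$
runs over the Young diagrams in the rectangle $0\le a<k$, $0\le b<N-k$. Let
$\bx\neq0$ and write $\xi=\prod A_{k,q^s}^{-v_{k,s}}$. Then $v_{k,-k}=0$, so
\[
(\Phi\bx)_{m_0}\ge\beta_0-v_{1,1},\qquad
(\Phi\bx)_{m_k}=\beta_k-\beta_0+v_{k,2-k}\quad(k\ge1).
\]
If $\beta_k=0$ for all $k\ge1$, then $v_{1,1}=0$ and $(\Phi\bx)_{m_0}>0$.
Otherwise let $k\ge1$ be minimal with $\beta_k>0$. The factor $A_{1,q}^{-1}$
does not occur for $V_0$. For $k'\ge k$, a monomial of $V_{k'}$ involving
$A_{1,q}^{-1}$ has all boxes $(a,0)$ in its diagram, so it also involves
$A_{k,q^{2-k}}^{-1}$. Hence $v_{1,1}\le v_{k,2-k}$, and
$(\Phi\bx)_{m_0}+(\Phi\bx)_{m_k}\ge\beta_k>0$. Thus $\F$ is exact.
\end{example}

\begin{example}\label{ex:non}
\emph{A non-exact functor.} Let $N=3$ and
\[
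m_1=Y_{1,1},\quad m_2=Y_{1,q^2},\quad m_3=Y_{2,q^3},\quad m_4=Y_{2,q^5}.
\]
The arrows of $\Gamma$ are $1\to2\to4$ and $1\to3\to4$. Both $V_1\otimes V_3$
and $V_2\otimes V_4$ have the trivial module $X=L(1)$ as a composition factor.
So $X\in\Irr(\beta)$ for $\beta=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. Here
$\xi=(A_{1,q}A_{2,q^2}A_{1,q^3}A_{2,q^4})^{-1}$, and
\[
\langle\xi,\cdot\rangle=u_{1,q^4}-u_{1,1}+u_{2,q^5}-u_{2,q}.
\]
By \eqref{eq:Phi}, $\Phi\bx=0$. Every $V_i$ is clearly sharp for the trivial
module, so all $\eps_i(X)$ vanish and $\F$ is not exact. By
Example~\ref{ex:all}, the same quiver also carries an exact functor. Hence
exactness is not a property of $\Gamma$ alone.
\end{example}

\section{The kernel of $\F$}

The simple modules over the algebras $R(\beta)$ form the crystal $B(\infty)$ of
$\g_\Gamma$, where $\tilde f_iL$ is the head of $L\circ L(i)$ \cite{LV}. For an
element $w$ of the Weyl group of $\g_\Gamma$, let $B_w(\infty)$ be the Demazure
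crystal of \cite{Kas93}. It is shown in \cite{KKOP3} that $B_w(\infty)$ consists
of the simple modules which survive the localization attached to $w$. Our use
of the Casimir operator below is patterned on Joseph's treatment of prime
ideals in \cite[Chapter 9]{Jo}.

\begin{theorem}\label{thm:kernel}
Assume that $\Gamma$ is of type $A,D,E$, or that $\g$ is untwisted and
\eqref{eq:LP} holds. Then there is a unique Weyl group element $w$ such that,
for every simple module $L$,
\[
\F(L)\neq0\iff L\in B_w(\infty).
\]
\end{theorem}

\begin{proof}
In both cases $\F$ is exact. Let $K$ be the complexified Grothendieck ring of
the $R(\beta)$-modules, with the grading forgotten. By \cite{KL}, it is the
graded dual of $U(\mathfrak n^-)$, where $\mathfrak n^-\subset\g_\Gamma$. Let
$\JJ\subset K$ be the ideal spanned by the simple modules killed by $\F$. By
Proposition~\ref{prop:simple}, each weight space of $K/\JJ$ embeds in the
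complexified Grothendieck ring of $\CC$. So a product of two weight vectors
outside $\JJ$ lies outside $\JJ$.

For a dominant integral weight $\Lambda$, let $K_\Lambda\subset K$ be spanned by
the simple modules with $\eps_i(L)\le(\alpha_i,\Lambda)$ for all $i$. By
\cite{LV,KK}, it is the dual of the quotient $V(\Lambda)$ of
$U(\mathfrak n^-)$. The contravariant form makes it a $\g_\Gamma$-module
isomorphic to $V(\Lambda)$, and $f_i[L]$ is the class of a quotient of
$L\circ L(i)_N$ for $N\gg0$. Hence $K_\Lambda\cap\JJ$ is stable under
$\mathfrak n^-$. The multiplication
$K_\Lambda\otimes K_{\Lambda'}\to K_{\Lambda+\Lambda'}$ is dual to
$V(\Lambda+\Lambda')\hookrightarrow V(\Lambda)\otimes V(\Lambda')$, so it is
$\g_\Gamma$-linear.

We claim that $K_\Lambda/(K_\Lambda\cap\JJ)$ is finite-dimensional. This is
clear in types $A,D,E$. Under \eqref{eq:LP}, the homogeneous continuous function
$\max_p(\Phi\bx)_p$ is positive away from $0$ on the closed cone of real
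dominant $\bx\ge0$. So it is at least $\kappa\sum_p\bx_p$ for some $\kappa>0$.
By Propositions~\ref{prop:simple} and~\ref{prop:bound}, a simple module $L$ of
height $n$ with $\F(L)\ne0$ has $\max_i\eps_i(L)\ge\kappa n$. The claim follows.

Call a weight vector $f\in K_\Lambda$ \emph{terminal} if $f\notin\JJ$ and
$\mathfrak n^-f\subset\JJ$. By the claim, terminal vectors exist. Let
$f\in K_\Lambda$ and $g\in K_{\Lambda'}$ be terminal, of weights $\mu$ and
$\mu'$. The Casimir tensor acts by $(\Lambda,\Lambda')$ on the component
$V(\Lambda+\Lambda')$ of $V(\Lambda)\otimes V(\Lambda')$. Hence
\[
\bigl((\Lambda,\Lambda')-(\mu,\mu')\bigr)fg=
\sum_s\bigl((e^-_sf)(e^+_sg)+(e^+_sf)(e^-_sg)\bigr)\in\JJ,
\]
where $\{e_s^\pm\}$ are dual bases of root vectors of $\mathfrak n^\pm$. It
follows that $(\mu,\mu')=(\Lambda,\Lambda')$.

Fix a regular dominant integral weight $\rho$ and a terminal $f\in K_\rho$ of
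weight $\mu$. Taking $g=f$, we get $(\mu,\mu)=(\rho,\rho)$. So $\mu=w\rho$ for
some $w$, by \cite[Proposition 11.4]{Kac}. For any terminal $g\in K_\Lambda$ of
weight $\mu'$, we then get $(\rho,\Lambda-w^{-1}\mu')=0$. Since
$\Lambda-w^{-1}\mu'\in\Qp$, this forces $\mu'=w\Lambda$.

Let $D_\Lambda\subset V(\Lambda)$ be the annihilator of $K_\Lambda\cap\JJ$. It
is a non-zero finite-dimensional $\mathfrak n^+$-submodule. We have just shown
that $D_\Lambda/\mathfrak n^+D_\Lambda$ is concentrated in weight $w\Lambda$.
Therefore $D_\Lambda$ is the Demazure module
$U(\mathfrak n^+)V(\Lambda)_{w\Lambda}$. By \cite{Kas93}, it is spanned by the
lower global basis vectors indexed by $B_w(\infty)$. By \cite{VV,Ro}, the simple
modules form the dual basis. So a simple module in $K_\Lambda$ lies outside
$\JJ$ exactly when it belongs to $B_w(\infty)$. Every simple module lies in some
$K_\Lambda$, and $w\rho$ is determined as the lowest weight of $D_\rho$.
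\end{proof}

\end{document}
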